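\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}

\title{Large Planar Point Sets Contain 4 Collinear Points or Any Given 6-Chromatic Graph: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph with chromatic number at most six. We give a short proof that $H$ appears in the visibility graph of every large enough finite planar point set without four collinear points. Bhattacharya, Das, Islam, Mohapatra, and Sen proved this when $H$ is 5-colorable or has a color-critical edge, and asked about the remaining case. The proof adds a fifth cell to a four-cell count of Cambie, and its only external input is the Erd\H{o}s--Stone theorem. The same count shows that any $242$ points include four collinear points or seven points with at most one non-visible pair.
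\end{abstract}

\section{Introduction}

Let $P$ be a finite subset of $\R^2$. Two points of $P$ are \emph{visible} if no point of $P$ lies strictly between them, and the visible pairs are the edges of the \emph{visibility graph} $\V_P$. K\'ara, P\'or, and Wood~\cite{KPW} conjectured that, for all $k$ and $\ell$, a large enough set $P$ must have $\ell$ points on a line or a $k$-clique in $\V_P$. This is known as the \emph{big-line-big-clique conjecture}.

The conjecture was proved for $k\le4$ in~\cite{KPW} and for $k=5$ by Abel et al.~\cite{Abel}. Bonnet~\cite{Bonnet} recently settled the case $(k,\ell)=(6,4)$, and Cambie~\cite{Cambie} found a shorter argument, which shows that $880$ points are enough. Bhattacharya, Das, Islam, Mohapatra, and Sen~\cite{BDIMS} then replaced $K_6$ by more general graphs. Their results cover all graphs with chromatic number at most five, and all 6-chromatic graphs with a \emph{color-critical edge}, that is, an edge whose removal lowers the chromatic number.

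For 6-chromatic graphs, all three papers rely on a theorem of Hujter and Kisfaludi-Bak~\cite{HKB}, which bounds the size of a set with no four collinear points and a 5-colorable visibility graph. That theorem rests in turn on the empty hexagon theorem. All three also need a stability version of Tur\'an's theorem. We show that none of these tools is necessary, and that the color-critical edge is not needed either. Below, $\chi(H)$ is the chromatic number of $H$, and a copy of $H$ need not be induced.

\begin{theorem}\label{thm:main}
For each graph $H$ with $\chi(H)\le6$ there is an integer $N_H$ with the following property. If $P\subset\R^2$ is finite, $|P|\ge N_H$, and no four points of $P$ are collinear, then $\V_P$ contains a copy of $H$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:mainpf}, after an outline in Section~\ref{sec:overview}.

\begin{remark}
Theorem~\ref{thm:main} contains both main results of~\cite{BDIMS} (Theorems~1.1 and~1.3 there) and gives a positive answer to Question~1.10 of that paper. For example, it applies to $K_{1,2,2,2,2,2}$ and $K_{2,2,2,2,2,2}$, which were left open there.
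\end{remark}

Taking for $H$ the graph $K_7\setminus\{e\}$, a 7-clique with one edge removed, gives the almost 7-cliques of~\cite[Corollary~1.4]{BDIMS}. In this case the method also yields a small explicit bound, proved in Appendix~\ref{sec:explicit}.

\begin{theorem}\label{thm:explicit}
Every finite set of at least $242$ points in the plane contains four collinear points or seven points with at most one non-visible pair. In particular, it contains four collinear points or six pairwise visible points.
\end{theorem}

\subsection{Overview of the Proof and the New Ingredient}\label{sec:overview}

By the Erd\H{o}s--Stone theorem, it suffices to find a large set $X\subseteq P$ with at most $c|X|^2$ non-visible pairs, for an absolute constant $c<\frac1{10}$. If $X$ is cut out of $P$ by a convex region, then its non-visible pairs correspond to its collinear triples. These can be counted using the fact that no two triples share a pair of points. This way of charging goes back to Bonnet~\cite{Bonnet}. It also underlies the sliding-interval comparison of~\cite{BDIMS}, where it is combined with the Erd\H{o}s--Stone theorem.

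The closest earlier argument is that of Cambie~\cite{Cambie}. He divides $P$ by two lines into four equal cells, and bounds the total number of triples in the four cells and the four half-planes by the number of pairs inside cells. Lemma~\ref{lem:halve} is essentially his partition lemma, and Lemma~\ref{lem:count} is his count, stated for a general pattern of cells. Like the counts in~\cite{Bonnet,BDIMS}, his gives exactly the borderline constant $c=\frac1{10}$. In all three papers, the coloring and stability theorems serve to get past this border.

The new ingredient is a small \emph{fifth cell} attached to one of the four. It adds a term quadratic in its size to the number of pairs inside cells, but a linear term to the sum of the squared sizes of the sets being averaged. A small fifth cell therefore lowers the constant, and we obtain $c=\frac{37}{374}<\frac1{10}$ from the count alone.

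\subsection{AI Declaration}

This note, including its proofs, was produced by an AI system (Claude). No step depends on a computer calculation.

\section{Preliminaries}\label{sec:prelim}

From now on, $P\subset\R^2$ is a finite set with no four points on a line. After rotating the plane, we may assume that the points of $P$ have distinct heights. A \emph{triple} is a set of three collinear points of $P$. Two distinct triples have no pair of points in common, since otherwise their union would give four collinear points.

For $X\subseteq P$, let $t(X)$ be the number of triples contained in $X$, and let $v(X)$ be the number of edges of $\V_P$ with both ends in $X$. We call $X$ \emph{closed} if $X=P\cap C$ for some convex set $C\subseteq\R^2$.

\begin{observation}\label{obs:closed}
If $X$ is closed, then $v(X)\ge\binom{|X|}{2}-t(X)$.
\end{observation}

\begin{proof}
If $p,q\in X$ are not visible, then some point of $P$ lies between them, and by convexity it belongs to $X$. So $p$ and $q$ are the two outer points of a triple in $X$. Each triple has only one pair of outer points.
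\end{proof}

We also need an exact form of the planar ham-sandwich theorem. We include a proof, which starts with the standard median argument, as in~\cite{Cambie}.

\begin{lemma}[{cf.~\cite[Lemma~3]{Cambie}}]\label{lem:halve}
Let $U,W\subseteq P$ be nonempty sets of even size that are strictly separated by a line. Then there is a line that avoids $P$ and has exactly half of $U$ and half of $W$ on each side.
\end{lemma}

\begin{proof}
For a unit vector $u$, let $\mu_U(u)$ be the mean of the two middle values among the numbers $\langle u,p\rangle$, $p\in U$, listed with multiplicity. Define $\mu_W(u)$ in the same way. The function $\mu_U-\mu_W$ is continuous and odd on the unit circle, so it vanishes at some $u$. Each open side of the line $L=\{x:\langle u,x\rangle=\mu_U(u)\}$ then contains at most half of $U$ and at most half of $W$.

It remains to distribute the points on $L$. There are at most three, so by symmetry we may assume $|W\cap L|\le1$. Then one open side $D$ of $L$, together with $W\cap L$, contains exactly half of $W$. Moreover, $D$ contains $\frac12|U|-j$ points of $U$, for some $0\le j\le|U\cap L|$. Since $U$ and $W$ are separated, we can orient $L$ so that $W\cap L$ precedes $U\cap L$. Choose $z\in L\setminus P$ that comes after $W\cap L$ and after exactly $j$ points of $U\cap L$. Rotate $L$ slightly about $z$, so that the points preceding $z$ join the side $D$ and the points following $z$ join the other side. If the rotation is small enough, the new line avoids $P$ and no point of $P\setminus L$ changes sides. This line halves both $U$ and $W$.
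\end{proof}

\section{A Comparison of Triples and Pairs}\label{sec:count}

Let $A_1,\ldots,A_r$ be pairwise disjoint subsets of $P$, which we call \emph{cells}. A \emph{pattern} is a graph $\Gamma$ on $\{1,\ldots,r\}$, with loops allowed but no repeated edges, in which every vertex belongs to at most three edges. A loop counts as one edge. The \emph{sets of the pattern} are the unions $A_i\cup A_j$, one for each edge $ij$ of $\Gamma$. In particular, a loop at $i$ contributes the set $A_i$.

\begin{lemma}\label{lem:count}
For every pattern $\Gamma$,
\[
\sum_{ij\in E(\Gamma)}t(A_i\cup A_j)\le\sum_{i=1}^r\binom{|A_i|}{2}.
\]
\end{lemma}

\begin{proof}
The right side counts the \emph{internal} pairs, those whose two points lie in the same cell. Consider a triple that is counted on the left. If it meets two cells $A_i$ and $A_j$, then it is counted only for the edge $ij$, and it contains one internal pair. Otherwise it lies in a single cell $A_i$. It is then counted once for each edge at $i$, hence at most three times, and it contains three internal pairs. So no triple is counted more often than the number of internal pairs it contains. Since distinct triples share no pair, the inequality follows.
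\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainpf}

We first apply Lemma~\ref{lem:count} to five cells.

\begin{proposition}\label{ppn:dense}
Let $m$ be a positive integer and suppose that $|P|\ge14m$. Then there is a closed set $X\subseteq P$ with $|X|\ge3m$ and $t(X)\le\frac{37}{374}|X|^2$.
\end{proposition}

\begin{proof}
Let $R_1$ consist of the lowest $6m$ points of $P$, let $R_2$ consist of the next $6m$, and let $R_3$ consist of the next $2m$. By Lemma~\ref{lem:halve}, some line $L$ avoids $P$ and halves both $R_1$ and $R_2$. One side of $L$ contains at least $m$ points of $R_3$, and we call it the left side. Define five cells as follows (see Figure~\ref{fig:cells}):
\begin{itemize}
\item $A_1$ and $A_2$ are the left and right halves of $R_2$;
\item $A_3$ and $A_4$ are the right and left halves of $R_1$;
\item $A_5$ consists of the $m$ lowest points of $R_3$ on the left of $L$.
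\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle,draw,inner sep=2pt}]
\begin{scope}
  \fill[black!8] (0,0) rectangle (5,2.4);
  \fill[black!25] (0,2.4)--(2.74,2.4)--(2.86,3)--(0,3)--cycle;
  \foreach \y in {0,1.2,2.4,3.4} \draw (0,\y)--(5,\y);
  \draw[dashed] (0,3)--(2.86,3);
  \draw[thick] (2.2,-0.3)--(3,3.7) node[above] {$L$};
  \node at (1.3,1.8) {$A_1$};
  \node at (3.8,1.8) {$A_2$};
  \node at (3.8,0.6) {$A_3$};
  \node at (1.3,0.6) {$A_4$};
  \node at (1.3,2.7) {$A_5$};
  \node at (-0.5,0.6) {$R_1$};
  \node at (-0.5,1.8) {$R_2$};
  \node at (-0.5,2.9) {$R_3$};
  \node at (2.5,-0.8) {(a) The cells};
\end{scope}
\begin{scope}[xshift=8cm]
  \node[vertex] (n1) at (0,1.8) {$1$};
  \node[vertex] (n2) at (1.6,1.8) {$2$};
  \node[vertex] (n3) at (1.6,0.4) {$3$};
  \node[vertex] (n4) at (0,0.4) {$4$};
  \node[vertex] (n5) at (0,3.1) {$5$};
  \draw (n5)--(n1)--(n2)--(n3)--(n4)--(n1);
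  \draw (n2) to[out=30,in=-30,looseness=7] (n2);
  \draw (n3) to[out=30,in=-30,looseness=7] (n3);
  \draw (n4) to[out=150,in=210,looseness=7] (n4);
  \node at (0.8,-0.8) {(b) The pattern};
\end{scope}
\end{tikzpicture}
\caption{The cells $A_1,\ldots,A_4$ have $3m$ points each, and $A_5$ has $m$ points.}
\label{fig:cells}
\end{figure}

Let $\mathcal F$ consist of the eight sets
\[
A_1\cup A_2,\quad A_2\cup A_3,\quad A_3\cup A_4,\quad A_4\cup A_1,\quad A_1\cup A_5,\quad A_2,\quad A_3,\quad A_4.
\]
Each has at least $3m$ points. Each is also closed, because it is cut out of $P$ by a horizontal strip, or by the part of a horizontal strip on one side of $L$. No cell occurs more than three times in the list, so these are the sets of a pattern. Lemma~\ref{lem:count} gives
\[
\sum_{X\in\mathcal F}t(X)\le4\binom{3m}{2}+\binom m2\le\frac{37}{2}m^2,
\]
while
\[
\sum_{X\in\mathcal F}|X|^2=4(6m)^2+(4m)^2+3(3m)^2=187m^2.
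\]
Hence some $X\in\mathcal F$ satisfies $t(X)\le\frac{37}{374}|X|^2$.
\end{proof}

\begin{remark}
If the first four cells have $a$ points each and the fifth has $s$ points, the same computation gives the constant
\[
\frac12\cdot\frac{4a^2+s^2}{20a^2+2as+s^2}.
\]
At $s=0$, which is Cambie's configuration, this equals $\frac1{10}$. It is smaller than $\frac1{10}$ whenever $0<s<a/2$.
\end{remark}

The one result that we quote is the following case of the Erd\H{o}s--Stone theorem.

\begin{theorem}[\cite{ErdosStone}]\label{thm:ES}
For every $\varepsilon>0$ and every positive integer $h$ there is an integer $N_0(\varepsilon,h)$ such that each graph with $N\ge N_0(\varepsilon,h)$ vertices and at least $(\frac25+\varepsilon)N^2$ edges contains the complete 6-partite graph with $h$ vertices in each part.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=|V(H)|$, $m=\max\{935,N_0(\frac1{1870},h)\}$, and $N_H=14m$. Suppose that $|P|\ge N_H$, and take $X$ from Proposition~\ref{ppn:dense}. Since $|X|\ge935$, Observation~\ref{obs:closed} gives
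\[
v(X)\ge\binom{|X|}{2}-\frac{37}{374}|X|^2
=\left(\frac25+\frac1{935}\right)|X|^2-\frac{|X|}{2}
\ge\left(\frac25+\frac1{1870}\right)|X|^2.
\]
By Theorem~\ref{thm:ES}, the subgraph of $\V_P$ induced by $X$ contains the complete 6-partite graph with parts of size $h$. This graph contains $H$, because $\chi(H)\le6$.
\end{proof}

\begin{remark}
The same averaging does not reach $K_7$, for which Tur\'an's theorem calls for a constant below $\frac1{12}$. Indeed, $(a+b)^2\le2a^2+2b^2$ shows that the sets $X$ of any pattern satisfy $\sum_X|X|^2\le6\sum_i|A_i|^2$, so the constant obtained is never below $\frac1{12}$. We make no claim about the case $(k,\ell)=(7,4)$.
\end{remark}

\appendix

\section{An Explicit Bound for Almost 7-Cliques}\label{sec:explicit}

This appendix is not needed for Theorem~\ref{thm:main}. To obtain a small constant, we attach extra cells both above and below the four central ones, and we replace Theorem~\ref{thm:ES} by Dirac's extension of Tur\'an's theorem.

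\begin{theorem}[\cite{Dirac}]\label{thm:dirac}
A graph on $N\ge7$ vertices with no copy of $K_7\setminus\{e\}$ has at most as many edges as the balanced complete 5-partite graph on $N$ vertices. In particular, it has at most $\frac25N^2$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Suppose that $|P|\ge242$, that no four points of $P$ are collinear, and that $\V_P$ has no copy of $K_7\setminus\{e\}$. By Theorem~\ref{thm:dirac}, $v(X)\le\frac25|X|^2$ whenever $|X|\ge7$, and this is trivially true when $|X|\le5$. Observation~\ref{obs:closed} therefore gives
\begin{equation}\label{eq:lower}
10\,t(X)\ge|X|^2-5|X|\qquad\text{for every closed set $X$ with $|X|\ne6$.}
\end{equation}
When $|X|=6$ the right side equals $6$, so \eqref{eq:lower} fails by at most $6$.

Split the lowest $242$ points of $P$, in order of height, into four rows of sizes $21$, $100$, $100$, and $21$. By Lemma~\ref{lem:halve}, some line $L$ avoids $P$ and halves both middle rows. It cuts the rows into eight cells $A_1,\ldots,A_8$, some possibly empty, which form a $4\times2$ array. Let $\Gamma$ consist of the ten edges joining horizontally or vertically adjacent cells, together with a loop at each of the four corner cells. Every vertex belongs to exactly three edges, so $\Gamma$ is a pattern. Its fourteen sets are closed, for the same reason as in Proposition~\ref{ppn:dense}. Put
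\[
\alpha=\sum_{ij\in E(\Gamma),\ i\ne j}|A_i||A_j|
\qquad\text{and}\qquad
\beta=\sum_{i=1}^8|A_i|^2.
\]
Summing over the sets $X$ of the pattern, we have $\sum_X|X|^2=2\alpha+3\beta$ and $\sum_X|X|=3\cdot242$.

Among these sets, only a corner cell can have exactly six points, and this happens at most once in each outer row. Hence \eqref{eq:lower} and Lemma~\ref{lem:count} give
\[
2\alpha+3\beta-15\cdot242-12\le10\sum_Xt(X)\le5\beta-5\cdot242,
\]
that is, $\alpha-\beta\le1216$.

On the other hand, the four central cells and the four edges between them contribute $4\cdot50^2$ to both $\alpha$ and $\beta$. Each outer row contributes a further $50\cdot21$ or more to $\alpha$, and at most $21^2$ to $\beta$. Thus $\alpha-\beta\ge2(1050-441)=1218$, a contradiction.

So $\V_P$ contains $K_7\setminus\{e\}$. Removing one endpoint of $e$ leaves six pairwise visible points.
\end{proof}

\begin{remark}
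For six pairwise visible points, Theorem~\ref{thm:explicit} improves on the bound $880$ proved by Cambie~\cite{Cambie}, who notes that his bound can be lowered and places the true value between $16$ and $600$. We have not tried to optimize the number $242$.
\end{remark}

\end{document}
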